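\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Ray}{\mathcal R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm e}

\title{Negative Correlation for Forests and the $q<1$\\ Random-Cluster Model at High Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

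\begin{document}
\maketitle

\begin{abstract}
We prove that the arboreal gas and the $q<1$ random-cluster model are negatively edge correlated at high temperature on every finite graph, with a threshold that does not depend on the graph. It suffices that the edge weights at each vertex, divided by $q$ in the random-cluster case, sum to at most an absolute constant. This establishes the pairwise conjectures of Kahn and of Grimmett and Winkler in a regime containing all finite subgraphs of $\Z^d$ at a fixed small weight. By duality it also covers the square lattice near $p=1$. The proof rearranges the signed cluster expansion of the Rayleigh difference into a sum of positive terms, one for each cycle through the two edges.

In the same high-temperature regime we prove the conjectures of \c{C}i\c{c}eksiz and Ravichandran that any two connection events are positively correlated. We show that their conjecture for matroids is false.
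\end{abstract}

\section{Introduction}

For the random-cluster model with $q\geq1$, the FKG inequality determines the sign of the correlation between two edges on every graph and at every temperature \cite{G}. For $q<1$ the opposite sign has long been predicted, but there is no comparable tool to prove it \cite{GW,Pem}. The prediction includes the arboreal gas, the random forest obtained as $q\to0$. Its model is the uniform spanning tree, whose edges are negatively correlated by Kirchhoff's theory and negatively associated by a theorem of Feder and Mihail \cite{FM}.

We treat both models at once. Let $G$ be a finite graph, possibly with parallel edges. For $A\subseteq E(G)$, let $\kappa(A)$ be the number of components of $(V(G),A)$, and let $\nu(A)=|A|-|V(G)|+\kappa(A)$ be its nullity. For $0\leq q<1$ and weights $x_g\geq0$, put
\[
Z_G(x)=\sum_{A\subseteq E(G)}q^{\nu(A)}x^A,\qquad
\Prob_G(A)=\frac{q^{\nu(A)}x^A}{Z_G(x)},
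\]
where $x^A=\prod_{g\in A}x_g$ and $0^0=1$. When $q=0$ this is the arboreal gas, and a common weight $\lambda$ is called the fugacity. When $q>0$ it is the random-cluster model with edge weights $z_g=qx_g=p_g/(1-p_g)$. Loops are independent of all other edges, so we delete them throughout.

Let $X_e$ be the indicator of the edge $e$, and write $\partial_e=\partial/\partial x_e$. The \emph{Rayleigh difference} of two distinct edges is
\[
\Ray_{ef}=(\partial_eZ_G)(\partial_fZ_G)-Z_G\,\partial_e\partial_fZ_G .
\]
It does not depend on $x_e$ or $x_f$, and $\Cov(X_e,X_f)=-x_ex_f\Ray_{ef}/Z_G^2$. The measure is \emph{negatively edge correlated} if all these covariances are nonpositive.

\begin{conj}[Kahn \cite{K}; see \cite{GW,W}]\label{conj:kahn}
If $q=0$, then $\Ray_{ef}\geq0$ for all finite graphs, weights and pairs of edges.
\end{conj}

\begin{conj}[Grimmett--Winkler \cite{GW}]\label{conj:gw}
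The same holds for $0<q<1$.
\end{conj}

Earlier results are of three kinds. Some concern special graphs. These include small graphs \cite{GW}, series-parallel graphs \cite{SW,W}, complete graphs \cite{S,TZ1,Gu,CR}, complete bipartite graphs \cite{CF}, and sequences of regular graphs of high degree \cite{TZ2}. Others concern forests on a fixed graph, above a fugacity that depends on the graph. Huang \cite{H} treats adjacent edges, and \c{C}i\c{c}eksiz and Ravichandran \cite{CR} treat pairs for which one of the two leading coefficients of $\Ray_{ef}$ is nonzero. Results of the third kind hold on all graphs but lose a constant factor. Lorentzian polynomials give $\Prob(X_e=X_f=1)\leq2\,\Prob(X_e=1)\Prob(X_f=1)$ \cite{BH,HSW}. Leake and Li \cite{LL} lower the factor to $4/3$ for forests, and Tang and Zhang \cite{TZ3} refine it for the random-cluster model.

None of these determines the sign for all pairs of edges in all boxes of $\Z^2$ at even one positive weight. Our main theorem does so for all graphs. Put
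\[
\eps_0=2^{-73}.
\]
We have not tried to optimize this constant.

\begin{thm}\label{thm:main}
Let $0\leq q<1$, let $e,f$ be distinct edges of a finite graph $G$, and let $H=G-e-f$. Suppose that
\begin{equation}\label{eq:hyp}
\sum_{g\in E(H):\,v\in g}x_g\leq\eps_0
\end{equation}
for every vertex $v$, with the possible exception of one endpoint of $e$. Then
\[
(1-q)\sum_C2^{-|C|}x^{C\setminus\{e,f\}}
\ \leq\ \frac{\Ray_{ef}}{Z_H^2}\ \leq\
(1-q)\sum_C2^{|C|}x^{C\setminus\{e,f\}},
\]
where $C$ ranges over the cycles of $G$ containing both $e$ and $f$. In particular, $\Ray_{ef}\geq0$.
\end{thm}

The weights of $e$ and $f$ are unrestricted, and no bound on degrees is needed. On $K_n$ the hypothesis allows $\lambda\leq\eps_0/n$, which has the same order as the critical fugacity $1/n$ of the arboreal gas \cite{BCHS}.

\begin{corollary}\label{cor:lattice}
Let $0\leq q<1$.
\begin{enumerate}
\item[(i)] On the set of weights whose sum at each vertex is at most $\eps_0$, the measure $\Prob_G$ is negatively edge correlated, and every connection probability $\Prob_G(a\leftrightarrow b)$ is nondecreasing in every weight. This applies to all finite subgraphs of $\Z^d$ with $x_g\leq\eps_0/(2d)$.
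\item[(ii)] Let $G$ be a connected plane graph with weights $z_g>0$, and suppose that $\sum_g1/z_g\leq\eps_0$ around every face. Then the measure proportional to $q^{\kappa(A)-1}z^A$ is negatively edge correlated. This applies to all wired boxes of $\Z^2$ with $z_g\geq4/\eps_0$.
\end{enumerate}
\end{corollary}

At $q=0$, the measure in (ii) is the weighted measure on connected spanning subgraphs.

\c{C}i\c{c}eksiz and Ravichandran also conjecture that connection events are \emph{positively} correlated in both models, despite the failure of the FKG inequality \cite[Conjectures 6.2 and 6.3]{CR}. They prove this for forests on a fixed connected graph at large fugacity. We prove it uniformly at high temperature.

\begin{thm}\label{thm:conn}
Let $0\leq q<1$, and suppose that the weights at each vertex of $G$ sum to at most $\eps_0$. Then, for all vertices $a,b,c,d$,
\[
\Prob_G(a\leftrightarrow b,\ c\leftrightarrow d)\geq\Prob_G(a\leftrightarrow b)\,\Prob_G(c\leftrightarrow d).
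\]
\end{thm}

They further conjecture the analogous inequality for closure events in every matroid, on the strength of extensive computations \cite[Conjecture 7.1]{CR}. That conjecture is false.

\begin{thm}\label{thm:matroid}
There is a matroid $M$ on $152$ elements, with two elements $e,f$, such that a uniformly random independent set $A$ of $M-e-f$ satisfies
\[
\Cov\bigl(\1_{e\in\cl_M(A)},\1_{f\in\cl_M(A)}\bigr)<0.
\]
\end{thm}

We do not settle Conjectures \ref{conj:kahn} and \ref{conj:gw} for all weights, and we do not prove negative association.

\section{Overview of the Proofs}

The quotient in Theorem \ref{thm:main} is $-\partial_e\partial_f\log Z_G$, evaluated at $x_e=x_f=0$. Its Taylor series is a cluster expansion, indexed by $2$-connected multigraphs containing $e$ and $f$. Cycles contribute positively, so on a fixed graph the sign is clear once the weights are small enough. This argument is not uniform in the graph. For forests on a ladder with $\ell$ squares and end rungs $e,f$, the series begins
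\[
\lambda^{2\ell}\bigl(1-(4\ell-2)\lambda+\cdots\bigr).
\]
The correction exceeds the leading term once $\ell>1/\lambda$. The corrections must therefore be exponentiated along each cycle.

Deleting $e$ and $f$ from a cycle leaves two disjoint paths. It is natural to assign each term of the expansion to a cycle and to regard the rest of the term as a gas of decorations on these paths. A dilute gas has a positive partition function even when its weights have both signs. The obstacle is a long-range constraint. Two decorations joining the paths cannot cross, because two crossing rungs create a new cycle through $e$ and $f$. One rung may be crossed by arbitrarily many others, so this gas need not be dilute.

We drop the constraint and let decorations cross. The resulting spurious terms are cancelled by recursively changing the weights of larger decorations, each of which is assigned to its own shortest pair of paths. Section \ref{sec:expansion} proves that this gives an exact identity. A flow argument shows that the shortest pair uses at most two thirds of the edges of a decoration. The remaining edges supply the small factors that make the new gas dilute.

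The analytic tools are standard: Penrose's tree inequality \cite{Pen}, used for the Potts model as in \cite{So}, and the inductive positivity criterion of Dobrushin \cite{D,SS}. The factorization in Lemma \ref{lem:necklace} is a coefficient form of the two-sum identities in \cite{SW,W}. Cutting a long connection into irreducible pieces is familiar from Ornstein--Zernike theory \cite{CIV}. The new step is the transfer of weight between different cycles.

\subsection*{Organization of the Paper}
Section \ref{sec:prelim} collects the facts we need about cluster coefficients. Section \ref{sec:expansion} constructs the expansion over cycles, and Section \ref{sec:proof} estimates it and proves Theorem \ref{thm:main}. Section \ref{sec:conn} proves Corollary \ref{cor:lattice} and Theorem \ref{thm:conn}. Section \ref{sec:matroid} gives the matroid counterexample.

\section{Preliminary Lemmas on Cluster Coefficients}\label{sec:prelim}

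We identify a set of edges $F$ with the graph it forms, and write $|F|$ for its number of edges. A graph with at least two edges is \emph{$2$-connected} if any two of its edges lie on a common cycle. Two parallel edges count as a cycle. A \emph{pair} is a set $U$ of two vertices, and $F+U$ is $F$ with a new edge joining them.

For $|F|\geq2$, define $\varphi(F)$ by
\[
(q-1)\,\varphi(F)=[x^F]\log Z_F(x),
\]
where $[x^F]$ extracts the coefficient of $\prod_{g\in F}x_g$. The right side is a polynomial in $q$. It vanishes at $q=1$, where $Z_F=\prod_g(1+x_g)$. Hence $\varphi(F)$ is also a polynomial in $q$.

Let $F$ be $2$-connected and let $g\in F$. The blocks of $F-g$ form a chain from one end of $g$ to the other. These blocks, together with $\{g\}$, are the \emph{parts} of the \emph{necklace} at $g$. The parts are arranged cyclically. Each part $B$ meets its neighbours in a pair $U_B$ of vertices, called its \emph{joints}. Every cycle through $g$ traverses each part along a path between its joints.

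\begin{lemma}\label{lem:necklace}
If $F$ is not $2$-connected, then $\varphi(F)=0$. If $F$ is $2$-connected, then for the necklace at any edge,
\[
\varphi(F)=\prod_B\varphi(B+U_B).
\]
A part consisting of one edge contributes the factor $1$.
\end{lemma}

\begin{proof}
Nullity is additive over blocks, so $\log Z_F$ is a sum over blocks. This proves the first assertion.

For the second, let $B_1,\dots,B_m$ be the blocks of $F-g$. Let $\tau_i$ be the probability under $\Prob_{B_i}$ that the joints of $B_i$ are connected, viewed as a power series. Adding $g$ raises the nullity exactly when every $B_i$ connects its joints. Thus
\[
Z_F=\Bigl(1+x_g+(q-1)x_g\prod_i\tau_i\Bigr)\prod_iZ_{B_i}.
\]
Taking the part of $\log Z_F$ linear in $x_g$ gives $\varphi(F)=\prod_i[x^{B_i}]\tau_i$. The same computation for $B_i+U_{B_i}$ gives $\varphi(B_i+U_{B_i})=[x^{B_i}]\tau_i$. For a single edge, $\tau_i=x/(1+x)$ and this coefficient is $1$.
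\end{proof}

Fix a vertex $o$, which will be the exceptional vertex of Theorem \ref{thm:main}. For nonnegative weights, put
\[
\|x\|=\max_{v\neq o}\sum_{g\ni v}x_g .
\]
Two edges \emph{overlap} if they share an endpoint other than $o$. The \emph{overlap graph} of $F$ is the simple graph whose vertices are the edges of $F$, with this adjacency. Let $T(F)$ be its number of spanning trees. Note that $T(F)>0$ if $F-o$ is connected. Part (i) of the next lemma is a form of the cumulant bound of \cite{FMN}.

\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}
\item[(i)] For $0\leq q<1$, we have $|\varphi(F)|\leq4^{|F|}T(F)$.
\item[(ii)] For every edge $g$ and $r\geq1$, we have $\sum_{F\ni g,\,|F|=r}T(F)x^F\leq x_g(2\eu\|x\|)^{r-1}$.
\item[(iii)] If $T(F)>0$ and $F'$ is $F$ with at most two new edges, then $T(F')\leq8^{|F|}T(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q$ be complex with $|q|=2$. Nullity is additive over the components of the overlap graph, since they share no vertex but $o$. So $Z_F$ is the partition function of a hard-core gas of overlap-connected sets $A$ with weights $q^{\nu(A)}x^A$. Mayer's formula gives
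\[
[x^F]\log Z_F=\sum_\pi u(\pi)\prod_{A\in\pi}q^{\nu(A)}.
\]
Here $\pi$ ranges over the partitions of $F$ into overlap-connected classes. The number $u(\pi)$ is the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs of the graph of overlaps between classes. Penrose's inequality \cite{Pen,So} says that $|u(\pi)|$ is at most the number of spanning trees of that graph.

A partition together with such a tree can be obtained from a spanning tree of the overlap graph of $F$ by contracting some of its edges. There are therefore at most $2^{|F|}T(F)$ such objects. Each product has modulus at most $2^{|F|}$, and $|q-1|\geq1$. This proves the bound on the circle $|q|=2$, and the maximum principle extends it to the disc.

(ii) Label the edges of $F-g$ in all $(r-1)!$ ways. For each of the $r^{r-2}$ labelled trees, sum over the edges from the leaves towards $g$. Each edge contributes at most $2\|x\|$. Finally, $r^{r-2}/(r-1)!\leq\eu^{r-1}$.

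(iii) Put $r=|F|$. A spanning tree of the larger overlap graph restricts to a forest in the smaller one. That forest lies in a spanning tree, so there are at most $2^{r-1}T(F)$ possibilities for it. There are at most $2^r2^{r+1}$ choices of the tree edges at the new vertices.
\end{proof}

We will use the following form of Dobrushin's criterion \cite{D,SS}.

\begin{lemma}\label{lem:dob}
Consider finitely many objects $D$, with real weights $w(D)$ and a symmetric compatibility relation. Let $\Xi$ be the sum of $\prod_{D\in\cD}w(D)$ over the pairwise compatible sets $\cD$. Suppose that there are numbers $\mu_D\in[0,1)$ with
\[
|w(D)|\leq\mu_D\prod_{D'\neq D\ \text{incompatible with}\ D}(1-\mu_{D'})
\]
for every $D$. Then $\prod_D(1-\mu_D)\leq\Xi\leq\prod_D(1+\mu_D)$.
\end{lemma}

\begin{proof}
Let $\Xi_\Lambda$ be the sum restricted to a set $\Lambda$ of objects. We show by induction on $|\Lambda|$ that $\Xi_\Lambda>0$ and $|\Xi_\Lambda/\Xi_{\Lambda-D}-1|\leq\mu_D$ for $D\in\Lambda$. We have $\Xi_\Lambda=\Xi_{\Lambda-D}+w(D)\Xi_{\Lambda'}$, where $\Lambda'$ is $\Lambda-D$ without the objects incompatible with $D$. Removing these one at a time gives $\Xi_{\Lambda'}\leq\Xi_{\Lambda-D}\prod(1-\mu_{D'})^{-1}$, and the claim follows.
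\end{proof}

\section{An Expansion over Cycles}\label{sec:expansion}

Fix a finite graph $\Gamma$ and a total order on its edge sets in which smaller sets come first. All edge sets in this section lie in $\Gamma$, apart from new edges added by the operation $+$.

A \emph{linkage} from a pair $U$ to a pair $V$ is a union of two vertex-disjoint paths, each directed from a vertex of $U$ to a vertex of $V$. A path may be a single vertex. The linkages from $U$ to $V$ in $S$ correspond to the cycles of $S+U+V$ through both new edges.

\subsection{Beads and Knots}

The decorations are of two kinds, which together we call \emph{pieces}.

\begin{itemize}
\item A \emph{bead} $(B,U)$ is a $2$-connected edge set $B$ with a pair $U$ of its vertices. Its \emph{terminals} are the vertices of $U$. Its \emph{spine} is the first path in $B$ joining them.
\item A \emph{knot} $(K,U,V)$ is a nonempty edge set $K$ with two pairs $U,V$, subject to two conditions. The graphs $K+U$ and $K+V$ are both $2$-connected, and no edge belongs to every linkage from $U$ to $V$ in $K$. Its \emph{terminals} are the vertices of $U\cup V$. Its \emph{spine} is the first linkage from $U$ to $V$ in $K$.
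\end{itemize}

The spine of a knot exists because $K+U+V$ is $2$-connected. The pairs $U$ and $V$ may intersect or coincide. The smallest knot is a \emph{rung}, a single edge with $U=V$ its set of ends. Every piece is connected. We use the same letter for a piece and its edge set.

\begin{lemma}\label{lem:spine}
The spine of a piece $D$ has at most $2|D|/3$ edges.
\end{lemma}

\begin{proof}
A bead contains two edge-disjoint paths between its terminals, so its spine has at most $|D|/2$ edges.

Let $(K,U,V)$ be a knot. Suppose that a set of $i$ vertices and $j$ edges meets every path from $U$ to $V$ in $K$. Then $i+j\geq2$, since a linkage exists. If $i+j=2$, every linkage uses both elements, so $j=0$. In all cases $i+2j/3\geq2$.

By the max-flow min-cut theorem, there is a flow of value $2$ from $U$ to $V$ that sends at most $1$ through each vertex and at most $2/3$ along each edge. If every edge has unit cost, this flow costs at most $2|K|/3$. Now raise the edge capacities to $1$. By the integrality of minimum-cost flows, there is an integral flow of value $2$ and no greater cost. It contains a linkage.
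\end{proof}

A piece $D$ \emph{sits on} a linkage $L$ if the vertices and edges common to $D$ and $L$ form exactly the spine of $D$. For a knot, we also require that the two paths of its spine be directed subpaths of different paths of $L$. Two pieces sitting on $L$ are \emph{compatible} if they have no common edge and every common vertex is a terminal of both. No condition is placed on the order in which knots meet the two paths.

A \emph{configuration} from $U$ to $V$ is a linkage $L$ from $U$ to $V$, together with a set $\cD$ of pairwise compatible pieces sitting on $L$. Its \emph{support} is the union of all its edges. An edge of $L$ that lies in no piece is \emph{bare}. The support is the disjoint union of the pieces and the bare edges.

\begin{lemma}\label{lem:config}
Let $(L,\cD)$ be a configuration from $U$ to $V$ with support $S$. Then $S+U+V$ is $2$-connected, and no edge of a piece belongs to every linkage from $U$ to $V$ in $S$.
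\end{lemma}

\begin{proof}
Let $C$ be the cycle $L+U+V$. A bead is $2$-connected and shares at least two vertices with $C$. For a knot $(K,U',V')$, add to $K$ the arc of $C$ that joins the vertices of $U'$ through the edge $U$. The result is a subdivision of $K+U'$, so it too is $2$-connected and shares at least two vertices with $C$. This proves the first assertion.

If $g$ lies in a piece $D$, then $D$ contains a path or linkage between its terminals that avoids $g$. Substitute it for the spine. Since $D$ meets $L$ only in its spine, the result is a linkage from $U$ to $V$ that avoids $g$.
\end{proof}

\subsection{The Weights}

For a bead, put
\[
\omega(B,U)=\varphi(B+U).
\]
For a knot $(K,U,V)$, one configuration from $U$ to $V$ with support $K$ consists of the knot itself sitting on its spine. We call it \emph{trivial}. All pieces in the other such configurations have fewer edges than $K$. Indeed, a piece with edge set $K$ contains $L$, so its spine is $L$. We may therefore define recursively
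\begin{equation}\label{eq:omega}
\omega(K,U,V)=\varphi(K+U+V)-\sum_{(L,\cD)}\ \prod_{D\in\cD}\omega(D),
\end{equation}
where the sum is over the nontrivial configurations from $U$ to $V$ with support $K$.

\begin{example}
Let $q=0$. A rung has weight $-2$, the value of $\varphi$ on three parallel edges. Next take $U=\{a,b\}$, $V=\{c,d\}$ and $K=\{ac,ad,bc,bd\}$. Then $\varphi(K+U+V)=\varphi(K_4)=6$. Each of the two linkages in $K$ carries two crossing rungs, with total weight $4$. Hence $\omega(K,U,V)=6-4-4=-2$.
\end{example}

The definition makes the next identity hold on knots. The point is that it then holds on every edge set.

\begin{prop}\label{prop:identity}
For every edge set $S$ and all pairs $U,V$,
\[
\varphi(S+U+V)=\sum_{(L,\cD)}\ \prod_{D\in\cD}\omega(D),
\]
where the sum is over all configurations from $U$ to $V$ with support $S$.
\end{prop}

\begin{proof}
Denote the right side by $\Phi(S,U,V)$. Let $e,f$ be the new edges on $U,V$, and put $F=S+e+f$. We use induction on $|S|$.

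If $F$ is not $2$-connected, both sides vanish by Lemmas \ref{lem:necklace} and \ref{lem:config}. If $F$ is $2$-connected and $S=\varnothing$, both sides equal $1$. If $(S,U,V)$ is a knot, the identity is \eqref{eq:omega}.

In the remaining case, either some $g\in S$ lies on every cycle through $e$ and $f$, or $F-g$ fails to be $2$-connected for some $g\in\{e,f\}$. Consider the necklace at this edge $g$. Every cycle through $e$ and $f$ contains $g$. The necklace has at least three parts, and $e,f$ lie in different parts $B_e,B_f$. By Lemma \ref{lem:necklace} and induction,
\begin{equation}\label{eq:factor}
\varphi(F)=\Phi(B_e-e,U,U_{B_e})\ \Phi(B_f-f,U_{B_f},V)\prod_{B\neq B_e,B_f}\varphi(B+U_B).
\end{equation}
We show that $\Phi(S,U,V)$ factors in the same way.

\emph{Every piece lies in one part.} Let $(L,\cD)$ have support $S$, and let $C=L+e+f$. No piece contains $g$, by Lemma \ref{lem:config}. A bead is $2$-connected, so it lies in one block of $F-g$.

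Suppose that a knot $(K,U',V')$ has edges in two blocks of $F-g$. Since $K$ is connected, some joint $y$ separates these edges. Write $K=K_1\cup K_2$, where $K_1,K_2$ are the nonempty portions on the two sides of $y$. They share only $y$. As $K+U'$ is $2$-connected, $U'$ has one vertex in $K_1-y$ and one in $K_2-y$. The same holds for $V'$. If one path of the spine changed sides, so would the other, and both would contain $y$. So neither changes sides.

Now $y$ lies on $C$, and hence on the spine. It is not a terminal, so both edges of $C$ at $y$ belong to one path of the spine and lie on the same side of $y$. But $C$ passes from one side to the other at every joint. This is a contradiction.

\emph{The configurations factor.} A configuration with support $S$ therefore restricts to each part. On $B_e$ it gives a configuration from $U$ to $U_{B_e}$ with support $B_e-e$, and similarly on $B_f$.

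Any other part $B$ meets $L$ in a single path between its joints. So it contains no knot, and it is the union of that path and compatible beads. In this union, a bare edge is a bridge and a vertex shared by two beads is a cut vertex. Hence either $B$ is a single bare edge, or $(B,U_B)$ is the only bead and the path is its spine. In both cases there is exactly one possibility, of weight $\varphi(B+U_B)$.

Conversely, any choices in the separate parts combine to a configuration with support $S$. Pieces in different parts can share only a joint. Such a joint is an end of the path of $L$ through it within each part, so it is a terminal of both pieces. They are therefore compatible, and $\Phi(S,U,V)$ equals the right side of \eqref{eq:factor}.
\end{proof}

\section{Negative Correlation at High Temperature}\label{sec:proof}

\subsection{Bounding the Weights}

Call a bead $(D,U)$ or a knot $(D,U,V)$ \emph{admissible} if either $o$ is not a vertex of $D$ or $o\in U$. A \emph{root} of $D$ is a vertex of $U$ other than $o$. We record two facts.

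First, if $D$ is admissible, then $D-o$ is connected. For a knot containing $o$, this holds because $D+U$ is $2$-connected and the new edge is incident to $o$.

Second, if a linkage starts from a pair containing $o$, then every piece sitting on it is admissible. Indeed, a piece containing $o$ has $o$ on its spine, and $o$ is the first vertex of its path.

\begin{lemma}\label{lem:rooted}
If $\|x\|\leq2^{-18}$ and $v\neq o$, then
\[
\sum_{D\ \text{admissible with root}\ v}|\omega(D)|\,x^D\leq\frac1{20}.
\]
\end{lemma}

\begin{proof}
Put $\eps=2^{-18}$. Let $D$ be admissible with $r$ edges. By parts (i) and (iii) of Lemma \ref{lem:tree}, the number $|\varphi(D+U)|$ for a bead, or $|\varphi(D+U+V)|$ for a knot, is at most $16\cdot32^r\,T(D)$. Given the edge set and the root, there are at most $(r+1)^3\leq8^r$ choices of terminals. By part (ii), the sum of these numbers times $x^D$, over admissible beads or over admissible knots with root $v$, is at most
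\begin{equation}\label{eq:base}
\sum_{r\geq1}16\cdot256^r\,\eps\,(2\eu\eps)^{r-1}=\frac{4096\,\eps}{1-512\,\eu\eps}<\frac1{60}.
\end{equation}
So the beads contribute at most $1/60$.

We prove by induction on $r$ that, for every $v\neq o$, the admissible knots with root $v$ and at most $r$ edges contribute at most $1/30$. By \eqref{eq:omega} and \eqref{eq:base}, it suffices to bound by $1/60$ the sum of $x^K\prod_{D\in\cD}|\omega(D)|$ over these knots $(K,U,V)$ and their nontrivial configurations $(L,\cD)$.

Call the bare edges and the pieces of such a configuration its \emph{items}. Give a bare edge $g$ the weight $x_g$ and a piece $D$ the weight $|\omega(D)|x^D$. The summand is the product of the weights of the items. All the pieces are admissible and have fewer than $r$ edges. By induction, the total weight of the possible items with a given endpoint or root other than $o$ is at most
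\[
\rho=\eps+\tfrac1{60}+\tfrac1{30}<\tfrac1{19}.
\]

We encode the configuration by lists of items. Let $P_1$ be the path of $L$ that starts at $v$, and let $P_2$ be the other path. If $o$ occurs in $K$, it is the first vertex of $P_2$.

Walk along $P_1$ and list its bare edges, its beads and all the knots, in the order met. A knot that meets $P_1$ in a single vertex is listed when we reach that vertex, with ties broken in a fixed way. By compatibility, that vertex is not interior to another spine. Each item has the current vertex as an endpoint or root, and it determines the next current vertex. The list contains a knot, since $K$ is connected. We split it into the items before the first knot, the first knot, and the items after it.

If $P_2$ is the single vertex $o$, the encoding is complete. Otherwise some listed knot meets $P_2-o$, because $K-o$ is connected. Take the first such knot, and let $w\neq o$ be the last vertex of its spine on $P_2$. Walk along $P_2$ from $w$ in each direction, and record the bare edges and beads in two further lists. The spines of the knots are already known, and we traverse them without recording anything. Thus the vertex at which each recorded item is attached is determined by the preceding data. That vertex is not $o$, since the backward walk ends on reaching $o$.

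The first knot and the four lists determine $(K,U,V)$ and $(L,\cD)$. The lists are not all empty, since the configuration is nontrivial. Summing over the items one at a time bounds the total by
\[
\frac1{30}\bigl((1-\rho)^{-4}-1\bigr)<\frac1{60}.
\]
This completes the induction, and $1/60+1/30=1/20$.
\end{proof}

We next replace the root by an arbitrary vertex of the piece.

\begin{lemma}\label{lem:anywhere}
If $\|x\|\leq2^{-21}$ and $v\neq o$, then
\[
\sum_{D\ \text{admissible},\ v\in V(D)}|\omega(D)|\,x^D\leq\frac1{10}.
\]
\end{lemma}

\begin{proof}
For each such $D$, the connected graph $D-o$ contains a path $\gamma$ from $v$ to a root, possibly of length zero. Fix $\gamma$ and put $x'=x+2^{-20}\1_\gamma$. Then $\|x'\|\leq2^{-18}$, and every $D\supseteq\gamma$ satisfies
\[
x^D\leq(x')^D\prod_{g\in\gamma}2^{20}x_g .
\]
By Lemma \ref{lem:rooted}, the pieces associated with $\gamma$ contribute at most $\frac1{20}\prod_{g\in\gamma}2^{20}x_g$. The sum of the last product over paths from $v$ that avoid $o$ is at most $\sum_{k\geq0}(2^{20}\|x\|)^k\leq2$.
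\end{proof}

\subsection{Positivity along Each Cycle}

Write $n(L)$ for the number of vertices of a linkage $L$. It equals the length of the corresponding cycle.

\begin{prop}\label{prop:positive}
Suppose that $\|x\|\leq\eps_0$ and $o\in U$. Then
\[
\sum_{S\subseteq E(\Gamma)}\varphi(S+U+V)\,x^S=\sum_Lx^L\,\Xi(L),
\]
where $L$ ranges over the linkages from $U$ to $V$ in $\Gamma$, and
\[
\exp\bigl(-n(L)/5\bigr)\leq\Xi(L)\leq\exp\bigl(n(L)/10\bigr).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:identity}, the identity holds with
\[
\Xi(L)=\sum_{\cD}\prod_{D\in\cD}w(D),\qquad w(D)=\omega(D)\,x^{D\setminus L},
\]
where $\cD$ ranges over the compatible sets of pieces sitting on $L$. All these pieces are admissible.

Fix $L$ and introduce the auxiliary weights
\[
\widetilde x=2^{-23}\1_L+2^{51}x,\qquad\text{so that}\qquad\|\widetilde x\|\leq2^{-22}+2^{-22}=2^{-21}.
\]
Let $D$ sit on $L$, and put $k=|D\setminus L|$. By Lemma \ref{lem:spine}, its spine has at most $2k$ edges and $|D|\leq3k$. Hence
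\[
\widetilde x^{\,D}\geq2^{-46k}\,2^{51k}\,x^{D\setminus L}\geq\eu^{|D|}x^{D\setminus L}.
\]
Put $\mu_D=|w(D)|\,\eu^{|D|}$. Lemma \ref{lem:anywhere}, applied to $\widetilde x$, gives
\begin{equation}\label{eq:dilute}
\sum_{D:\,v\in V(D)}\mu_D\leq\frac1{10}\qquad\text{for every }v\neq o.
\end{equation}

Two incompatible pieces share a vertex other than $o$, since $o$ is a terminal of every piece containing it. A piece $D$ has at most $2|D|$ vertices, and $1-\mu\geq\eu^{-2\mu}$ for $0\leq\mu\leq1/10$. By \eqref{eq:dilute}, the product of $1-\mu_{D'}$ over the pieces incompatible with $D$ is at least $\eu^{-2|D|/5}\geq\eu^{-|D|}$. Thus Lemma \ref{lem:dob} applies. Every piece contains a vertex of $L-o$, so $\sum_D\mu_D\leq n(L)/10$. The stated bounds follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:positive} concerns only squarefree monomials. We recover the full Taylor series by splitting each edge into many parallel edges.

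Let $U$ and $V$ be the pairs of ends of $e$ and $f$. Choose $o\in U$ so that \eqref{eq:hyp} holds at all other vertices. For $g\in E(H)$, put
\[
t_g=q^{-1}\log(1+qx_g),
\]
read as $t_g=x_g$ when $q=0$. Since $x_g\leq\eps_0$, we have $x_g/(1+\eps_0)\leq t_g\leq x_g$. Both $Z_H$ and $\Ray_{ef}$ are entire functions of $t$. Define
\[
Y(t)=\frac{\Ray_{ef}}{(1-q)Z_H^2}
=\frac1{q-1}\,\partial_e\partial_f\log Z_G\Big|_{x_e=x_f=0}.
\]

For a vector $m$ of nonnegative integers, let $H_m$ consist of $m_g$ parallel copies of each edge $g$. Parallel edges with weights $\xi_1,\xi_2,\dots$ act as one edge with $1+qx=\prod_i(1+q\xi_i)$, or $x=\sum_i\xi_i$ if $q=0$. In either case $t=\sum_i\xi_i$, up to terms divisible by some $\xi_i^2$. Extracting the squarefree coefficient gives
\[
\partial^mY(0)=\varphi(H_m+U+V).
\]

Now let $\Gamma$ consist of $N$ parallel copies of every edge $g$ of $H$, each of weight $t_g/N$. These weights have norm at most $\eps_0$. The left side of Proposition \ref{prop:positive} becomes
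\[
Y_N=\sum_m\frac{\partial^mY(0)}{m!}\,t^m\prod_g\frac{N(N-1)\cdots(N-m_g+1)}{N^{m_g}}.
\]
Each linkage $L$ of $H$ has $N^{|L|}$ copies in $\Gamma$, of total weight $t^L$. Therefore
\begin{equation}\label{eq:sandwich}
\sum_Lt^L\eu^{-n(L)/5}\leq Y_N\leq\sum_Lt^L\eu^{n(L)/10},
\end{equation}
where the sums are over the linkages from $U$ to $V$ in $H$.

It remains to let $N\to\infty$. Give $e$ and $f$ the weight $\eps_0$, so that the norm is at most $3\eps_0$. By parts (i) and (ii) of Lemma \ref{lem:tree}, the absolute values of the terms of $Y_N$ sum to at most
\[
\eps_0^{-2}\sum_{r\geq2}4^r\eps_0(6\eu\eps_0)^{r-1}<\infty,
\]
uniformly in $N$. The product over $g$ in $Y_N$ increases to $1$. Hence the Taylor series of $Y$ converges absolutely at $t$, and $Y_N$ tends to its sum. This sum is $Y(t)$, because $(1-q)Z_H^2Y=\Ray_{ef}$ as power series and $Z_H>0$ at $t$.

So \eqref{eq:sandwich} holds for $Y(t)$. The linkages $L$ correspond to the cycles $C$ through $e$ and $f$, with $n(L)=|C|$. Since $(1+\eps_0)\eu^{1/5}<2$, the theorem follows. \qed

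\section{Connectivity Correlation}\label{sec:conn}

Let $a\neq b$ be vertices of $G$, and add a new edge $f=ab$. At $x_f=0$ we have
\[
\partial_f\log Z_{G+f}=1-(1-q)\Prob_G(a\leftrightarrow b).
\]
Differentiating in the weight of an edge $g$ of $G$ gives
\begin{equation}\label{eq:derivative}
(1-q)\,\partial_g\Prob_G(a\leftrightarrow b)=\frac{\Ray_{gf}}{Z_G^2},
\end{equation}
where the Rayleigh difference is taken in $G+f$.

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Part (i) follows from Theorem \ref{thm:main} and \eqref{eq:derivative}.

For (ii), let $A^*$ be the set of dual edges corresponding to $E(G)\setminus A$. Euler's formula gives $\kappa(A)-1=\nu(A^*)$. So $A^*$ has the law $\Prob_{G^*}$ with weights $1/z_g$, and part (i) applies to it. Replacing both indicators by their complements preserves their covariance. In a wired box of $\Z^2$, every face has at most four edges.
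\end{proof}

The exceptional vertex in Theorem \ref{thm:main} allows us to contract a growing cluster, however large its boundary becomes.

\begin{proof}[Proof of Theorem \ref{thm:conn}]
We prove the inequality under the weaker assumption that the weights sum to at most $\eps_0$ at every vertex other than $c$. We may assume that all weights are positive, and we use induction on the number of edges. If $a=b$, if $c=d$, or if $c$ is isolated, one of the two events is deterministic.

Otherwise choose an edge $g$ at $c$. Conditioning on $X_g=0$ or $X_g=1$ gives the measure on $G-g$ or $G/g$. Both graphs satisfy the assumption, with the contracted vertex in the role of $c$. For vertices $u,v$, put
\[
\Delta_{uv}=\Prob_{G/g}(u\leftrightarrow v)-\Prob_{G-g}(u\leftrightarrow v).
\]
The law of total covariance gives
\[
\Cov(\1_{a\leftrightarrow b},\1_{c\leftrightarrow d})
=\mathbb E\bigl[\Cov(\1_{a\leftrightarrow b},\1_{c\leftrightarrow d}\mid X_g)\bigr]
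+\Var(X_g)\,\Delta_{ab}\Delta_{cd}.
\]
The first term is nonnegative by induction. Also $\partial_g\Prob_G(u\leftrightarrow v)=\Var(X_g)\Delta_{uv}/x_g$. Apply Theorem \ref{thm:main} to $g$ and a new edge $uv$, with exceptional vertex $c$. By \eqref{eq:derivative}, it gives $\Delta_{uv}\geq0$. So the second term is nonnegative too.
\end{proof}

\begin{rmk}\label{rmk:implies}
The hypothesis on the weights enters this proof only through the sign of $\Ray_{gf}$. The same induction therefore shows that Conjecture \ref{conj:kahn} implies the forest connectivity conjecture of \cite{CR} for all weights.
\end{rmk}

\section{Matroids and Closure Correlation}\label{sec:matroid}

In a graphic matroid, an edge lies in the closure of $A$ exactly when $A$ connects its ends. Our counterexample is a truncation of a graphic matroid. Such truncations are a known source of positively correlated elements \cite{FM,HSW}. Here one produces negatively correlated closure events.

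\begin{proof}[Proof of Theorem \ref{thm:matroid}]
Let $\Theta$ consist of two poles joined by $k$ internally disjoint paths, each with $m$ edges. Its spanning trees have $r=k(m-1)+1$ edges. Take two disjoint copies $\Theta_1,\Theta_2$, and add an edge $e$ between the poles of $\Theta_1$ and an edge $f$ between those of $\Theta_2$. Let the independent sets of $M$ be the forests of this graph with at most $2r-1$ edges.

Put $s=2^m-1$. A forest of $\Theta$ contains at most one whole path. We need four counts in $\Theta$:
\[
\begin{array}{ll}
Z=s^k+ks^{k-1}&\text{forests},\\
D=s^k&\text{forests separating the poles},\\
T=km^{k-1}&\text{spanning trees},\\
J=m^k&\text{forests with $r-1$ edges separating the poles}.
\end{array}
\]
The matroid $M-e-f$ has $Z^2-T^2$ independent sets. Such a set $A$ has $e\notin\cl_M(A)$ exactly when it separates the poles of $\Theta_1$ and $|A|\leq2r-2$. There are $DZ-JT$ of these, and equally many for $f$. If $A$ separates both pairs of poles, then automatically $|A|\leq2r-2$. So there are $D^2$ sets whose closure contains neither element.

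The covariance of the two closure events equals that of their complements. Multiplied by $(Z^2-T^2)^2$, it is
\[
D^2(Z^2-T^2)-(DZ-JT)^2=T\bigl(2DZJ-D^2T-J^2T\bigr).
\]
This is negative if $2ZJ<DT$, that is, if $2m(s+k)<ks$. For $m=5$ and $k=15$, the last inequality reads $460<465$. The matroid then has $2(km+1)=152$ elements.
\end{proof}

In particular, the coefficientwise positivity tested in \cite[Section 7]{CR} also fails for general matroids.

\section{Conclusion and Further Questions}

At high temperature, the sign of an edge correlation is governed by the cycles through the two edges, uniformly over all graphs and all $0\leq q<1$. Two questions arise from the proof.

The first is whether these measures are negatively associated under the same hypothesis. The Feder--Mihail argument would require pairwise negative correlation after arbitrary contractions. Theorem \ref{thm:main} allows the contraction of one connected set meeting a marked edge, but several contracted sets can be strongly coupled to each other.

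The second is whether negative edge correlation holds throughout the subcritical phase on $\Z^d$. Our estimates hold for each cycle separately and need a small constant. Approaching the critical point would presumably require averaging over cycles.

For forests, Conjecture \ref{conj:kahn} itself remains the central problem. By Remark \ref{rmk:implies}, a proof would also settle the connectivity conjecture. By Theorem \ref{thm:matroid}, any proof of the latter must use more than the matroid axioms.

\end{document}
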